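\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\QZ}{\Q_l/\Z_l}
\newcommand{\ovX}{\overline X}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\car}{char}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theo*}{Theorem}
\newtheorem*{conj*}{Conjecture}

\begin{document}

\title[Divisibility of unramified $H^3$ and zero-cycles]
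{Divisibility of unramified $H^3$ and zero-cycles on surfaces over
global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth projective threefold over a finite field, fibred over a
curve. Colliot-Th\'el\`ene and Kahn proved that the Tate conjecture for its
divisors, together with the divisibility of its third unramified cohomology
group, yields a local-global principle for zero-cycles on the generic fibre.
We give a short proof from the classical theorems of \'etale cohomology.
The main observation is that divisibility passes from unramified cohomology
to the direct limit of the cohomology of the open subsets with complement of
codimension at least two. The same observation gives their description of
unramified $H^3$ modulo its maximal divisible subgroup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

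Let $X$ be a smooth variety over a field $k$ and let $l\ne\car k$ be a prime.
The classes in $H^3(k(X),\QZ(2))$ with no residue along any divisor of $X$
form the unramified cohomology group $H^3_\nr(X,\QZ(2))$. By work of
Colliot-Th\'el\`ene and Voisin \cite{CV} and of Kahn \cite{Kahn}, this group
governs the torsion in the cokernel of the cycle map in codimension $2$.
In \cite{CK}, Colliot-Th\'el\`ene and Kahn apply this to the following problem.

Let $K$ be the function field of a curve over a finite field $\F$, let $V$ be
a smooth, projective, geometrically integral $K$-variety of dimension $d$, and
let $l\neq\car\F$. For a place $v$ of $K$, put $V_v=V\times_KK_v$. Call a
family $(z_v)\in\prod_vCH_0(V_v)$ \emph{orthogonal} if
$\sum_v\inv_v(A(z_v))=0$ for all $A\in\Br(V)\{l\}$.

\begin{conj*}[{\cite[Conj.~2.2]{CT}, \cite{Saito}; see \cite[Conj.~7.1 and 7.2]{CK}}]
For an orthogonal family $(z_v)$ and $n>0$, some zero-cycle on $V$ has the
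same class as $z_v$ in $H^{2d}(V_v,\mu_{l^n}^{\otimes d})$ for every $v$.
In particular, if the $z_v$ have degree prime to $l$, then $V$ carries a
zero-cycle of degree prime to $l$.
\end{conj*}

The purpose of this note is to give a simpler proof of their main result.

\begin{theo*}[{\cite[Th.~7.4]{CK}; Theorem \ref{main} below}]
The conjecture holds if $V$ is the generic fibre of a smooth projective
threefold $X/\F$ fibred over a curve, provided that
\begin{itemize}
\item[(i)] the cycle map $CH^1(X)\otimes\Q_l\to H^2(X,\Q_l(1))$ is onto, and
\item[(ii)] the group $H^3_\nr(X,\QZ(2))$ is divisible, for instance zero.
\end{itemize}
\end{theo*}

For cases in which (ii) or the conclusion is now known, see
\cite{PS,Tian,SS,TX}.

The central step is to deduce from (ii) that a class in $H^4(X,\Z_l(2))$ is
algebraic as soon as a nonzero multiple of it is. Earlier arguments obtain this
from a comparison between unramified cohomology and the cokernel of the cycle
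map.

\begin{itemize}
\item In \cite{Kahn,CK} the comparison goes through the \'etale motivic
cohomology group $\mathbb H^4_{\text{\'et}}(X,\Z(2))$. It depends on the theory
of the complex $\Z(2)$ and on the Merkurjev--Suslin theorem.

\item Schreieder \cite[\S3 and Th.~7.7]{Sch} removed both ingredients. His
proof is the simplest we know of, and the closest to ours. He works with the
integral cohomology of the \emph{big} open subsets of $X$, those whose
complement has codimension at least $2$, and of divisors in them. Hilbert's
Theorem~90 and the compatibility of Bockstein maps with Gysin maps identify a
quotient of $H^3_\nr$ with a quotient of the cohomology of big open subsets.
He then constructs an isomorphism between the latter and the torsion of the
cokernel.
\end{itemize}

We borrow from Schreieder the big open subsets and the appeal to Hilbert's
Theorem~90. Our point is that no comparison is needed. In the limit over big
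open subsets, $H^3(-,\QZ(2))$ is an extension of $H^3_\nr$ by a divisible
group, so (ii) makes it divisible. Hence $H^4(-,\Z/l^n(2))$ injects into
$H^4(-,\QZ(2))$ in this limit, and this injectivity is all that the theorem
requires. There is no isomorphism to construct, no compatibility with Gysin
maps to check in this step, and no class to extend from an open subset to $X$.
The $l$-adic cohomology of open varieties is not used.

The note is arranged as follows. In \S\ref{tools} we state the classical facts
on purity and duality that we use. The argument just described is
Proposition~\ref{key}, in \S\ref{codim2}.

In \S\ref{tate} we pass from divisors to $1$-cycles by a dimension count. The
result is well known \cite[\S2]{Tate}, \cite[\S8]{MilneZeta}, and the count is
the part of those arguments that matters here.

In \S\ref{zero} we finish the proof. At this stage \cite{CK} quotes a theorem
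of Saito \cite[Cor.~(8-6)]{Saito} and Colliot-Th\'el\`ene \cite[Prop.~3.2]{CT}.
We prove what is needed. The idea of producing a global class by duality on
$X$ is theirs. We arrange it so that the local zero-cycles enter only as linear
forms. This avoids the restricted products and the global duality sequence
recalled in \cite[\S7.1]{CK}.

Finally \S\ref{structure}, which is not used for the main theorem, recovers the
structure theorem \cite[Th.~2.2]{CK} by the same method, including its $p$-part.
The results of \cite{CK} on finiteness and on Galois descent are not
considered here.

\subsection*{Notation}
Varieties are integral and cohomology is \'etale. The letter $m$ denotes a
power of $l$. We put $\Z/m(j)=\mu_m^{\otimes j}$ and identify it, by
$x\mapsto x/m$, with the kernel in
\begin{equation}\label{coeff}
0\to\Z/m(j)\to\QZ(j)\xrightarrow{\ m\ }\QZ(j)\to0. \tag{$*$}
\end{equation}
We put $H^i(X,\Z_l(j))=\varprojlim H^i(X,\Z/m(j))$, and we write $\xi_m$ for the
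reduction modulo $m$ of an element $\xi$ of this group. The $m$-torsion and the
$l$-primary torsion of an abelian group $A$ are $A[m]$ and $A\{l\}$.

\section{The tools}\label{tools}

\subsection{Purity and unramified cohomology}
Let $X$ be a smooth variety over a field $k$, with $l\ne\car k$, and let
$X^{(1)}$ be its set of points of codimension $1$. For $x\in X^{(1)}$, write
$H^i_x(X,-)=\varinjlim_{U\ni x}H^i_{\overline{\{x\}}\cap U}(U,-)$.
Purity (\cite[VI.5, VI.9]{Milne}, \cite{Cycle}) and Kummer theory give:

\begin{itemize}
\item[(P1)] For $x\in X^{(1)}$, the group
$H^3_x(X,\QZ(2))\simeq H^1(k(x),\QZ(1))\simeq k(x)^\times\otimes\QZ$
is divisible.
\item[(P2)] For $Z\subset X$ closed of codimension $\ge2$, the group
$H^4_Z(X,\Z/m(2))$ is the free $\Z/m$-module on the classes of the components
of $Z$ of codimension $2$.
\end{itemize}

Let $\Lambda$ be $\Z/m$ or $\QZ$. A class in $H^4(X,\Lambda(2))$ is called
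\emph{algebraic} if it comes from $CH^2(X)\otimes\Lambda$. By (P2), this
happens if and only if it vanishes on some big open subset. Put
\[
H^i(X^\circ,\Lambda(2))=\varinjlim_{U\text{ big}}H^i(U,\Lambda(2)).
\]
Take the localisation sequences of the pairs $(U,D\cap U)$, with $U$ big and
$D$ a reduced divisor on $X$, and pass to the limit. Since the components of
$D\cap U$ are disjoint for $U$ small enough, we obtain an exact sequence, with
coefficients $\QZ(2)$,
\begin{equation}\label{loc}
\bigoplus_{x\in X^{(1)}}H^3_x(X)\to H^3(X^\circ)\to H^3(k(X))
\to\bigoplus_{x\in X^{(1)}}H^4_x(X).
\end{equation}
The last arrow is the residue map, and its kernel is $H^3_\nr(X,\QZ(2))$.
(This group is also often defined as $H^0(X,\mathcal H^3(\QZ(2)))$. The two
definitions agree by \cite{BO}, and we use only the first.)

\subsection{Localisation along a fibre}\label{fibre}
Let $C$ be a smooth projective connected curve over a finite field $\F$, with
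function field $K$, and let $l\ne\car\F$. For a closed point $v$, let $O^h_v$ be
the henselisation of $\mathcal O_{C,v}$ and $K^h_v$ its fraction field.

Let $f:W\to C$ be proper, and take coefficients in $\Z/m(1)$ or $\QZ(1)$.
The fields $K_v^h$ and $K_v$ have the same absolute Galois group, and
cohomology is unchanged by an extension of separably closed fields
\cite[VI.2.6]{Milne}. So $H^2(W_{K^h_v})=H^2(W_{K_v})$. Together with excision,
this gives maps
\[
\partial_v:H^2(W_{K_v})=H^2(W_{K_v^h})\to H^3_{f^{-1}(v)}(W_{O^h_v})
=H^3_{f^{-1}(v)}(W)
\]
and, on forgetting supports,
\[
\delta_v:H^2(W_{K_v})\to H^3(W).
\]
They are functorial in the $C$-scheme $W$ and in the coefficients. Removing
more and more fibres from $W$ gives the exact sequence
\begin{equation}\label{fibres}
H^2(W_K)\xrightarrow{(\partial_v)}\bigoplus_vH^3_{f^{-1}(v)}(W)\to H^3(W).
\end{equation}

\subsection{Duality}
Let $V_v$ be a smooth, projective, geometrically integral surface over $K_v$.
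For a zero-cycle $z=\sum n_PP$ on $V_v$ and a class $a$ in $H^2(V_v,\Z/m(1))$ or
$H^2(V_v,\QZ(1))$, put
\[
\langle z,a\rangle_v=\sum n_P\inv_{K_v(P)}a(P)\in\QZ .
\]
This is $\inv_v(A(z))$, where $A\in\Br(V_v)\{l\}$ is the image of $a$.

The following three facts come from Poincar\'e duality \cite[VI.11]{Milne} and
the Galois cohomology of finite and local fields. See \cite[Prop.~2.5]{EW} and
\cite[Lemma~2.9]{SaitoDual} for the perfect pairings, and \cite[II.2]{ADT} for
(D1).

\begin{itemize}
\item[(D1)] Let $Y$ be a smooth projective connected curve over $\F$, with
function field $L$ and trace map $\Tr_Y:H^3(Y,\QZ(1))\to\QZ$. For every closed
point $w$ of $Y$, one has $\Tr_Y\circ\,\delta_w=\inv_w$ on
$H^2(L_w,\QZ(1))=\Br(L_w)\{l\}$. (This fixes the sign convention for traces.)

\item[(D2)] Let $X$ be a smooth projective threefold over $\F$. Cup product and
trace put the finite groups $H^4(X,\Z/m(2))$ and $H^3(X,\Z/m(1))$ in perfect
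duality. In the limit, this pairing $(\ ,\ )$ identifies
\[
H^4(X,\Z_l(2))=\Hom\bigl(H^3(X,\QZ(1)),\QZ\bigr).
\]
If $g:Y\to X$ is the normalisation of an integral curve $\Gamma\subset X$, then
$(\cl(\Gamma),b)=\Tr_Y(g^*b)$.

\item[(D3)] Cup product and trace put $H^4(V_v,\Z/m(2))$ and $H^2(V_v,\Z/m(1))$
in perfect duality, and the class of a zero-cycle $z$ corresponds to the linear
form $\langle z,-\rangle_v$.
\end{itemize}

\section{Cycles of codimension $2$ and divisibility of unramified $H^3$}
\label{codim2}

\begin{prop}\label{key}
Let $X$ be a smooth variety over a field of characteristic different from $l$,
with $H^3_\nr(X,\QZ(2))$ divisible. Let $\xi\in H^4(X,\Z_l(2))$, and suppose that
$l^e\xi$ comes from $CH^2(X)\otimes\Z_l$ for some $e\geq 0$. Then $\xi_m$ is
algebraic for every $m$.
\end{prop}

\begin{proof}
By \eqref{loc} and (P1), the group $H^3(X^\circ,\QZ(2))$ is an extension of
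$H^3_\nr(X,\QZ(2))$ by a divisible group. It is therefore divisible, and the
cohomology sequence of \eqref{coeff} shows that
\[
H^4(X^\circ,\Z/m(2))\to H^4(X^\circ,\QZ(2))
\]
is injective. The class $\xi_m$ has the same image in $H^4(X,\QZ(2))$ as the
algebraic class $(l^e\xi)_{l^em}$, so this image vanishes on a big open subset.
By injectivity, $\xi_m$ itself vanishes on a big open subset. It is thus
algebraic.
\end{proof}

\section{The Tate conjecture: from divisors to $1$-cycles}\label{tate}

Let $X$ be a smooth, projective, geometrically connected threefold over $\F$.
Put $\ovX=X\times_\F\overline\F$ and $G=\Gal(\overline\F/\F)$. We use two
classical theorems. By Deligne \cite{Deligne}, $1$ is not an eigenvalue of
Frobenius on $H^3(\ovX,\Q_l(2))$. By Matsusaka \cite{Mat}, a numerically trivial
divisor on $\ovX$ has a nonzero multiple algebraically equivalent to zero, so
its class in $H^2(\ovX,\Q_l(1))$ vanishes.

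\begin{lem}\label{rank}
If $CH^1(X)\otimes\Q_l\to H^2(X,\Q_l(1))$ is onto, then the cokernel of
$CH^2(X)\otimes\Z_l\to H^4(X,\Z_l(2))$ is a torsion group.
\end{lem}

\begin{proof}
We have the Hochschild--Serre exact sequences
\[
0\to H^{i-1}(\ovX,\Q_l(j))_G\to H^i(X,\Q_l(j))\to H^i(\ovX,\Q_l(j))^G\to0 .
\]
By Deligne's theorem, $H^4(X,\Q_l(2))=H^4(\ovX,\Q_l(2))^G$. This space is dual to
$H^2(\ovX,\Q_l(1))_G$. As the kernel and cokernel of $\mathrm{Frob}-1$ have the
same dimension, its dimension is $\rho=\dim H^2(\ovX,\Q_l(1))^G$.

The hypothesis provides divisors $D_1,\dots,D_\rho$ on $X$ with independent
classes in $H^2(\ovX,\Q_l(1))$. By Matsusaka's theorem, each nontrivial integral
combination of them has nonzero degree on some curve of $\ovX$, hence on the
image of that curve in $X$. So there are curves $\Gamma_1,\dots,\Gamma_\rho$ on $X$
with $\det(D_i\cdot\Gamma_j)\ne0$. Their classes are linearly independent over
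$\Q_l$, and therefore span $H^4(X,\Q_l(2))$.
\end{proof}

\section{Zero-cycles over global function fields}\label{zero}

\subsection{Statement of the theorem}

\begin{theo}[{\cite[Th.~7.4]{CK}}]\label{main}
Let $C$ and $X$ be smooth, projective, geometrically connected varieties over a
finite field $\F$, of dimensions $1$ and $3$. Let $f:X\to C$ be a dominant
morphism whose generic fibre $V$ is smooth and geometrically integral over
$K=\F(C)$. Let $l\ne\car\F$ be a prime such that
\begin{itemize}
\item[(i)] $CH^1(X)\otimes\Q_l\to H^2(X,\Q_l(1))$ is onto;
\item[(ii)] $H^3_\nr(X,\QZ(2))$ is divisible.
\end{itemize}
Let $(z_v)\in\prod_vCH_0(V_v)$ be orthogonal to $\Br(V)\{l\}$. Then for every
$m=l^n$ there is $z\in CH_0(V)$ such that
\[
\cl(z)=\cl(z_v)\quad\text{in }H^4(V_v,\mu_m^{\otimes2})\quad\text{for all }v.
\]
If the $z_v$ have degree prime to $l$, then $V$ has a zero-cycle of degree prime
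to $l$.
\end{theo}

\subsection{The local pairings}
In the rest of this section, unspecified coefficients are $\QZ(1)$.

\begin{lem}\label{local}
Let $v$ be a closed point of $C$ and let $a\in H^2(V_v)$.
\begin{itemize}
\item[(a)] If $\partial_va=0$, then $\langle z,a\rangle_v=0$ for every zero-cycle
$z$ on $V_v$.
\item[(b)] If $\Gamma$ is a $1$-cycle on $X$, with generic fibre $\Gamma_K$, then
$\langle\Gamma_K,a\rangle_v=(\cl(\Gamma),\delta_va)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The class $a$ comes from $H^2(X_{O^h_v})$. Let $P$ be a closed point of $V_v$
and let $R$ be the ring of integers of $K_v(P)$. By properness, $P$ extends to a
morphism $\Spec R\to X_{O_v^h}$. So $a(P)$ comes from $H^2(\Spec R)$, which is
zero because $R$ is henselian with finite residue field.

(b) We may assume that $\Gamma$ is an integral curve. Let $g:Y\to X$ be its
normalisation and $L=\F(Y)$. By (D2) and the functoriality of $\delta_v$,
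\[
(\cl(\Gamma),\delta_va)=\Tr_Y(\delta_v\,g^*a),\qquad g^*a\in H^2(Y_{K_v}).
\]
If $\Gamma$ lies in a fibre of $f$, then $Y_{K_v}$ is empty and both sides of (b)
are zero. Otherwise $Y\to C$ is finite, so that $Y_{K_v}=\coprod_{w|v}\Spec L_w$,
and $\delta_v=\sum_{w|v}\delta_w$ on $H^2(Y_{K_v})$. The zero-cycle $\Gamma_K$
becomes over $K_v$ the sum of the points $P_w=\Spec L_w$. By (D1), both sides of
(b) equal $\sum_{w|v}\inv_wa(P_w)$.
\end{proof}

\subsection{Proof of the theorem}
Recall that $\QZ$ is an injective abelian group. By Lemma~\ref{local}(a), there
is for each $v$ a homomorphism $\lambda_v:H^3_{f^{-1}(v)}(X)\to\QZ$ such that
\[
\lambda_v(\partial_va)=\langle z_v,a\rangle_v\qquad\text{for all }a\in H^2(V_v).
\]
Orthogonality says that $\sum_v\lambda_v$ vanishes on the image of the first
arrow in the exact sequence \eqref{fibres},
\[
H^2(V)\to\bigoplus_vH^3_{f^{-1}(v)}(X)\to H^3(X).
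\]
So $\sum_v\lambda_v$ is induced by a homomorphism $H^3(X)\to\QZ$. By (D2), this
is a class $\xi\in H^4(X,\Z_l(2))$, and
\[
\langle z_v,a\rangle_v=(\xi,\delta_va)\qquad\text{for all $v$ and all }a\in H^2(V_v).
\]

By (i) and Lemma~\ref{rank}, some $l^e\xi$ comes from $CH^2(X)\otimes\Z_l$. By
(ii) and Proposition~\ref{key}, there is a $1$-cycle $\Gamma$ on $X$ with
$\cl(\Gamma)_m=\xi_m$. Put $z=\Gamma_K$. For $a\in H^2(V_v,\Z/m(1))$, the class
$\delta_va$ has coefficients in $\Z/m(1)$, so Lemma~\ref{local}(b) gives
\[
\langle z_v,a\rangle_v=(\xi_m,\delta_va)=(\cl(\Gamma)_m,\delta_va)
=\langle z,a\rangle_v .
\]
By (D3), $\cl(z)=\cl(z_v)$ in $H^4(V_v,\Z/m(2))$ for every $v$.

Over a separable closure of $K_v$, this equality reads
$\deg z\equiv\deg z_v\pmod m$. Taking $m=l$ gives the last assertion. \qed

\section{Complement: the structure of unramified $H^3$}\label{structure}

When $H^3_\nr$ is not divisible, the argument of \S\ref{codim2} computes the
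defect.

\subsection{Statement}
For $l=p=\car k$, we put $\Z/p^n(2)=W_n\Omega^2_{X,\log}[-2]$ and use the cycle
class of Gros \cite{Gros}.

\begin{theo}[{\cite[Th.~2.2]{CK}, \cite[Th.~1.1]{Kahn}}]\label{struct}
Let $X$ be a smooth variety over a field $k$ and let $l$ be a prime. Assume one
of the following:
\begin{itemize}
\item[(a)] $l\ne\car k$ and all the groups $H^i(X,\Z/m(2))$ are finite, as they
are when finite $l$-primary Galois modules over $k$ have finite cohomology;
\item[(b)] $k$ is finite of characteristic $l$ and $X$ is projective.
\end{itemize}
Put $N=H^3_\nr(X,\QZ(2))$ and
$M=\Coker\bigl(CH^2(X)\otimes\Z_l\to H^4(X,\Z_l(2))\bigr)$.
Then $N$ modulo its maximal divisible subgroup is isomorphic to the finite
group $M_\tors$.
\end{theo}

\subsection{Proof in case (a)}
For $\Lambda=\Z/m$ or $\QZ$, let $B(\Lambda)$ be the quotient of
$H^4(X,\Lambda(2))$ by the algebraic classes. Localisation gives exact sequences
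\[
0\to B(\Lambda)\to H^4(X^\circ,\Lambda(2))\to\varinjlim_ZH^5_Z(X,\Lambda(2)),
\]
where $Z$ runs over the closed subsets of codimension $\ge2$. Map the sequence
for $\Z/m$ to that for $\QZ$, and use \eqref{coeff}. The map on the right is
injective, since $H^4_Z(X,\QZ(2))$ is divisible by (P2). The map in the middle
has kernel $H^3(X^\circ,\QZ(2))/m$, which is $N/m$ by \eqref{loc} and (P1). Hence
\[
N/m\simeq\Ker\bigl(B(\Z/m)\to B(\QZ)\bigr).
\]

The finiteness assumption implies that $M$ is a finitely generated
$\Z_l$-module, and gives the usual exact sequences
\[
0\to M/m\to B(\Z/m)\to H^5(X,\Z_l(2))[m]\to0 .
\]
As $m$ grows, the transition maps on the right are inclusions, and the terms on
the left have direct limit $M\otimes\QZ$. Therefore
\[
N/m\simeq\Ker(M/m\to M\otimes\QZ)=M_\tors/m .
\]
Choose $m$ killing $M_\tors$. Then $N/m$ and $N/lm$ have the same finite order,
so $mN=lmN$. Thus $mN$ is the maximal divisible subgroup of $N$, and
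$N/mN\simeq M_\tors$. \qed

\subsection{Proof in case (b)}
The same proof applies once its inputs are checked. The exact sequences of
coefficients are in \cite[Lemme~3]{CSS}, the finiteness of $H^i(X,\Z/p^n(2))$ is
\cite[Cor.~1.12]{MilneZeta}, and the two definitions of $N$ agree by \cite{GS}.

For (P1) and (P2) we use the purity theorem of Gros \cite[II, Th.~3.5.8]{Gros}
(see also \cite[\S2]{MilneZeta}). If $i:Y\to U$ is a closed immersion of smooth
$k$-varieties of codimension $c$, then $R^qi^!W_n\Omega^2_{U,\log}$ is zero for
$q<c$. For $q=c$ it is $W_n\Omega^{2-c}_{Y,\log}$, compatibly with change of $n$;
this sheaf is zero if $c>2$.

The case $c=1$ gives $H^3_x(X,\Z/p^n(2))=k(x)^\times/p^n$, whence (P1). By
stratification, the case $c\ge3$ shows that $H^j_S(X,\Z/p^n(2))=0$ for $j\le5$
if $S$ is closed of codimension $\ge3$. To prove (P2) we may therefore remove
from $X$ the singular locus of $Z$ and its components of codimension $\geq 3$.
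The case $c=2$ then gives (P2). \qed

\begin{thebibliography}{99}

\bibitem{BO} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology
of schemes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974), 181--201.

\bibitem{CT} J.-L.~Colliot-Th\'el\`ene, \emph{Conjectures de type local-global
sur l'image des groupes de Chow dans la cohomologie \'etale}, in Algebraic
$K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. \textbf{67} (1999), 1--12.

\bibitem{CK} J.-L.~Colliot-Th\'el\`ene and B.~Kahn, \emph{Cycles de codimension
$2$ et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis},
J. $K$-Theory \textbf{11} (2013), 1--53; arXiv:1104.3350.

\bibitem{CSS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc and C.~Soul\'e,
\emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J.
\textbf{50} (1983), 763--801.

\bibitem{CV} J.-L.~Colliot-Th\'el\`ene and C.~Voisin, \emph{Cohomologie non
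ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. \textbf{161} (2012),
735--801.

\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math.
IH\'ES \textbf{43} (1974), 273--307.

\bibitem{EW} H.~Esnault and O.~Wittenberg, \emph{On the cycle class map for
zero-cycles over local fields}, Ann. Sci. \'Ecole Norm. Sup. \textbf{49} (2016),
483--520; arXiv:1305.1182.

\bibitem{Gros} M.~Gros, \emph{Classes de Chern et classes de cycles en
cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France \textbf{21}
(1985).

\bibitem{GS} M.~Gros and N.~Suwa, \emph{La conjecture de Gersten pour les
faisceaux de Hodge--Witt logarithmique}, Duke Math. J. \textbf{57} (1988),
615--628.

\bibitem{Cycle} A.~Grothendieck and P.~Deligne, \emph{La classe de cohomologie
associ\'ee \`a un cycle}, in SGA~$4\frac12$, Lecture Notes in Math. \textbf{569},
Springer, 1977.

\bibitem{Kahn} B.~Kahn, \emph{Classes de cycles motiviques \'etales}, Algebra
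Number Theory \textbf{6} (2012), 1369--1407; arXiv:1102.0375.

\bibitem{Mat} T.~Matsusaka, \emph{The criteria for algebraic equivalence and the
torsion group}, Amer. J. Math. \textbf{79} (1957), 53--66.

\bibitem{Milne} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University
Press, 1980.

\bibitem{MilneZeta} J.~S.~Milne, \emph{Values of zeta functions of varieties over
finite fields}, Amer. J. Math. \textbf{108} (1986), 297--360.

\bibitem{ADT} J.~S.~Milne, \emph{Arithmetic duality theorems}, 2nd ed.,
BookSurge, 2006.

\bibitem{PS} R.~Parimala and V.~Suresh, \emph{Degree three cohomology of function
fields of surfaces}, arXiv:1012.5367.

\bibitem{Saito} S.~Saito, \emph{Some observations on motivic cohomology of
arithmetic schemes}, Invent. Math. \textbf{98} (1989), 371--404.

\bibitem{SaitoDual} S.~Saito, \emph{A global duality theorem for varieties over
global fields}, in Algebraic $K$-theory: connections with geometry and topology,
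Kluwer, 1989, 425--444.

\bibitem{SS} F.~Scavia and F.~Suzuki, \emph{Vanishing of degree $3$ unramified
cohomology over finite fields}, arXiv:2609.36188.

\bibitem{Sch} S.~Schreieder, \emph{Refined unramified cohomology of schemes},
Compos. Math. \textbf{159} (2023), 1466--1530; arXiv:2010.05814.

\bibitem{Tate} J.~Tate, \emph{Conjectures on algebraic cycles in $l$-adic
cohomology}, in Motives, Proc. Sympos. Pure Math. \textbf{55}, Part~1 (1994),
71--83.

\bibitem{Tian} Z.~Tian, \emph{Local-global principle and integral Tate conjecture
for certain varieties}, arXiv:2211.15915.

\bibitem{TX} Z.~Tian and Z.~Xu, \emph{Integral Tate conjecture for one-cycles and
local-global principle for rationally connected varieties}, arXiv:2612.03876.

\end{thebibliography}

\end{document}
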